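\documentclass[]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\newtheorem{assumption}[stat]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[stat]{Definition}
\newtheorem{remark}[stat]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of exponential growth for some space-time fractional
stochastic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve the space-time fractional stochastic heat equation
$$\partial^\beta_tu_t(x)=-\nu(-\Delta)^{\alpha/2}u_t(x)
+I^{1-\beta}_t[\lambda\sigma(u_t(x))\dot F(t,x)],\qquad x\in\R^d,$$
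where the Gaussian noise $\dot F$ is white in time, and in space is either white
or has a Riesz covariance. Foondun and Nane showed that the second moment of $u$
grows exponentially in time even when the initial function has compact support,
and they found the order of the growth rate in $\lambda$.

We give a short proof of their theorem that treats both noises at once. On a ball
whose radius is matched to $\lambda$, the infimum of the two-point function gains
a factor $e$ in each time step of a fixed length. This observation uses only
scaling and positivity of the kernel. It replaces the series expansion, the sharp
heat kernel estimates and the renewal inequalities of the original proof.
\end{abstract}

\section{Introduction and main results.}

\subsection{Background material.}

A heat equation with a fractional time derivative describes diffusion in a medium
with memory. Mijena and Nane \cite{MN1} added a multiplicative noise to this
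model. They proved in \cite{MN2} that the second moment of the solution grows
exponentially if the initial function is bounded away from zero. Foondun and Nane
\cite{FN} removed this restriction, allowed spatially colored noise, and
determined how the growth rate depends on the strength of the noise. For the
ordinary time derivative, this had been done by Foondun, Liu and Omaba \cite{FLO}.
The purpose of this note is to give a short, self-contained proof of the result of
\cite{FN}.

The equation in question is
\begin{equation}\label{spde}
\partial^\beta_tu_t(x)=-\nu(-\Delta)^{\alpha/2}u_t(x)
+I^{1-\beta}_t[\lambda\sigma(u_t(x))\dot F(t,x)],\qquad t>0,\ x\in\R^d,
\end{equation}
with $\nu,\lambda>0$, $\beta\in(0,1)$ and $\alpha\in(0,2]$. The Caputo derivative
$\partial_t^\beta$ and the fractional integral $I_t^{1-\beta}$ will enter only
through the fundamental solution $G_t$, which is the density of $X_{E_t}$; see
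\cite{BM,FN}. Here $X$ is the L\'evy process with
$\E e^{i\xi\cdot X_s}=e^{-\nu s|\xi|^\alpha}$, and $E_t=\inf\{r:D_r>t\}$, where
$D$ is an independent subordinator with $\E e^{-qD_r}=e^{-rq^\beta}$.

The noise is centered, Gaussian and white in time. Its spatial covariance is one
of the following two measures on $\R^d\times\R^d$.
\begin{itemize}
\item White noise: $\mu(\d y\,\d z)=\delta_y(\d z)\,\d y$. In this case we set
$\gamma:=d$.
\item Colored noise: $\mu(\d y\,\d z)=|y-z|^{-\gamma}\,\d y\,\d z$, with
$0<\gamma<d$.
\end{itemize}
We assume throughout that
\begin{equation}\label{range}
\gamma<(2\wedge\beta^{-1})\alpha.
\end{equation}
For white noise this is the condition of \cite{FN}. For colored noise it is weaker
than the condition $\gamma<\alpha$ imposed there. We write
\begin{equation*}
a:=\frac\beta\alpha,\qquad \rho:=1-a\gamma\in(0,1),\qquad\text{so that}\qquad
\frac2\rho=\frac{2\alpha}{\alpha-\gamma\beta}.
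\end{equation*}

\begin{definition}
Let $J_t:=G_t*u_0$ for $t>0$, and $J_0:=u_0$. A \emph{random field solution} of
\eqref{spde} is a predictable field $u$ such that
$\sup_{t\le T,\,x\in\R^d}\E|u_t(x)|^2<\infty$ for every $T>0$ and, for every
$(t,x)$, almost surely
\begin{equation}\label{mild}
u_t(x)=J_t(x)+\lambda\int_0^t\int_{\R^d}G_{t-s}(x-y)\sigma(u_s(y))\,F(\d s\,\d y).
\end{equation}
\end{definition}

The results are stated in the next subsection. Section 2 contains one lemma on the
kernel, and Section 3 contains the proofs. Constants may depend on
$d,\alpha,\beta,\gamma,\nu,\sigma$ and $u_0$. They do not depend on $\lambda$
unless we say so. We denote by $B(x,r)$ the closed ball with center $x$ and
radius $r$.

\subsection{Statement of main results.}

One assumption serves for existence and the upper bound, and a second is added for
the lower bound.

\begin{assumption}\label{A1}
The function $u_0$ is non-random, measurable, bounded and non-negative. The
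function $\sigma$ is Lipschitz, with a Lipschitz constant $L>0$.
\end{assumption}

\begin{assumption}\label{A2}
The function $u_0$ is positive on a set of positive measure. There is an $l>0$
such that $\sigma(v)\ge l|v|$ for all $v\in\R$.
\end{assumption}

These are the assumptions of \cite{FN}, except that we do not require
$\sigma(v)\le L|v|$. The first part of Assumption \ref{A2} is printed in the arXiv
version of \cite{FN} with ``non-negative'' for ``positive'', but $u_0=0$ must of
course be excluded.

\begin{theorem}\label{upper}
Under Assumption \ref{A1}, equation \eqref{spde} has a unique random field
solution. There are constants $c_1,c_2>0$ such that
\begin{equation*}
\sup_{x\in\R^d}\E|u_t(x)|^2\le
c_1\exp\big(c_2\lambda^{\frac{2\alpha}{\alpha-\gamma\beta}}t\big)
\quad\text{for all }t>0,\ \lambda>0.
\end{equation*}
\end{theorem}

The main theorem is the matching lower bound.

\begin{theorem}\label{lower}
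Under Assumptions \ref{A1} and \ref{A2}, there are constants $T,c,c_4>0$ such
that, with $c_3:=c\lambda^{4ad/\rho}$,
\begin{equation*}
\inf_{x\in B(0,\,t^{\beta/\alpha})}\E|u_t(x)|^2\ge
c_3\exp\big(c_4\lambda^{\frac{2\alpha}{\alpha-\gamma\beta}}t\big)
\quad\text{for all }t>T,\ \lambda>0.
\end{equation*}
One may instead take $c_3=1$ and let $T$ depend on $\lambda$.
\end{theorem}

\begin{remark}
In particular, for any $\lambda_0>0$, the same $c_3,c_4$ and $T$ work for all
$\lambda\ge\lambda_0$. Such uniformity is impossible as $\lambda\downarrow0$.
Indeed, \eqref{twopoint} below and Theorem \ref{upper} give
$\E|u_t(0)|^2\to J_t(0)^2$ as $\lambda\downarrow0$, while $J_t(0)\to0$ as
$t\to\infty$ if $u_0$ has compact support.
\end{remark}

The proof gives a bound at every time $t>0$, so it also yields the excitation
index of Khoshnevisan and Kim \cite{KK}. The energy of the solution is
$\sE_t(\lambda):=(\int_{\R^d}\E|u_t(x)|^2\,\d x)^{1/2}$.

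\begin{theorem}\label{excitation}
Under Assumptions \ref{A1} and \ref{A2}, for every $t>0$ and $x\in\R^d$,
\begin{equation*}
\lim_{\lambda\to\infty}\frac{\log\log\E|u_t(x)|^2}{\log\lambda}
=\frac{2\alpha}{\alpha-\gamma\beta}.
\end{equation*}
If also $\sigma(0)=0$ and $u_0\in L^2(\R^d)$, then the energy is finite at all
times, and $\log\log\sE_t(\lambda)/\log\lambda$ has the same limit.
\end{theorem}

In the numbering of the May 2015 arXiv version of \cite{FN}, Theorems \ref{upper}
and \ref{lower} contain Theorems 1.4, 1.6 and 1.10. Theorem \ref{excitation} gives
Theorems 1.8 and 1.12, where we take existence of the energy to mean that it is
finite for all $t\ge0$. Under the assumptions of \cite{FN}, this is equivalent to
$u_0\in L^2(\R^d)$. The H\"older continuity results of that paper are a separate
matter, and we do not revisit them.

The lower bounds in \cite{FN}, following \cite{FLO}, come from iterating the
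moment equation into an infinite series of multiple integrals. Each term is
estimated along chains of balls, by a different computation for each noise, and
the series is summed with a further lemma. The term $J$ is controlled by estimates
for the stable heat kernel and subordination. Our proof replaces all of this by the
one-step inequality \eqref{step}.

Several of its ingredients are known. Taking an infimum over a fixed ball to get a
renewal inequality is the method used for white noise and large $\lambda$ in
\cite{FTL,FMN}; see also \cite{FJ}. Foondun, Liu and Nane \cite{FLN} took the
infimum of the two-point function over a fixed ball to prove blow-up for colored
noise, and \cite{AMN} adapts their method to time-fractional equations. A lower
bound for the kernel on balls of adjustable radius is the key hypothesis of Hu and
Wang \cite{HW}. They combine it with Feynman diagrams to bound higher moments, for
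linear $\sigma$ and $J$ bounded away from zero. For linear $\sigma$, white noise
and constant $u_0$, Chen, Guo and Song \cite{CGS} compute the second moment
exactly. Our proof of Theorem \ref{upper} is the standard contraction argument in
an exponentially weighted norm, as in Foondun and Khoshnevisan \cite{FK}.

What we add is a choice of scales. We use a ball of radius $h^a$, with $h$
proportional to $\lambda^{-2/\rho}$, and keep only the time lags between $h/2$ and
$h$. The kernel is then bounded below by a constant on the whole ball. The same
kernel bound, with $t$ in place of $h$, controls $J$.

\section{Preliminaries.}

Both measures $\mu$ are invariant under the maps $(y,z)\mapsto(x\pm y,x\pm z)$,
and both are homogeneous of degree $2d-\gamma$ under dilations. In particular,
\begin{equation}\label{ball}
\mu\big(B(x,r)\times B(x,r)\big)=\omega r^{2d-\gamma},\qquad 0<\omega<\infty.
\end{equation}
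Write $\langle\phi,\psi\rangle:=\iint\phi(y)\psi(z)\,\mu(\d y\,\d z)$. This form
is non-negative definite because $\mu$ is a covariance. Put
$\|\phi\|:=\langle\phi,\phi\rangle^{1/2}$.

We use one classical fact about stable laws \cite[Example 25.10]{Sato}: if $Y>0$
and $\E e^{-qY}=e^{-q^b}$ with $0<b<1$, then $\E Y^p<\infty$ for every real $p<b$.

\begin{lemma}\label{kernel}
\begin{enumerate}
\item[(a)] For every $R>0$ there is a $\kappa_R>0$ such that, for all $t>0$,
\begin{equation*}
G_s(y)\ge\kappa_R\,t^{-ad}\quad\text{whenever } t/2\le s\le t
\text{ and } |y|\le Rt^a.
\end{equation*}
\item[(b)] There is a $C_*\in(0,\infty)$ such that $\|G_t\|^2=C_*t^{\rho-1}$ for
all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a standard Gaussian vector in $\R^d$, and let $\varphi_r$ be the
density of $rZ$. Let $A>0$ satisfy $\E e^{-qA}=e^{-q^{\alpha/2}}$, so that $A=1$
if $\alpha=2$. Take $Z$, $A$ and $D_1$ independent. Comparing characteristic
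functions, $X_s$ has the law of $(\nu s)^{1/\alpha}\sqrt{2A}\,Z$. By scaling,
$E_t$ has the law of $(t/D_1)^\beta$. Hence $X_{E_t}$ has the law of $t^aSZ$, with
$S:=\nu^{1/\alpha}D_1^{-a}\sqrt{2A}$. In other words,
\begin{equation*}
G_t(y)=t^{-ad}G_1(t^{-a}y),\qquad G_1(y)=\E\,\varphi_S(y).
\end{equation*}
So $G_1$ is strictly positive, finite away from the origin, and decreasing in
$|y|$. Part (a) follows, with $\kappa_R$ the value of $G_1$ at radius $2^aR$.

The homogeneity of $\mu$ gives $\|G_t\|^2=t^{-a\gamma}\|G_1\|^2$ and
$\|\varphi_r\|=r^{-\gamma/2}\|\varphi_1\|<\infty$. By Minkowski's inequality,
\begin{equation*}
\|G_1\|\le\E\|\varphi_S\|
=\text{const}\cdot\E\big[D_1^{a\gamma/2}\big]\,\E\big[A^{-\gamma/4}\big].
\end{equation*}
This is finite because $a\gamma/2<\beta$ by \eqref{range}, which proves (b).
\end{proof}

The stochastic integral is that of Walsh and Dalang \cite{Walsh,Dalang}. It is
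defined for predictable $\phi$ with
$\E\int_0^\infty\|\,|\phi_s|\,\|^2\,\d s<\infty$, it has mean zero, and
\begin{equation}\label{isometry}
\E\Big[\int\phi\,\d F\int\psi\,\d F\Big]
=\E\int_0^\infty\langle\phi_s,\psi_s\rangle\,\d s.
\end{equation}
Let $v$ be predictable, with second moments bounded on each $[0,T]\times\R^d$. By
Lemma \ref{kernel}(b), we can define
\begin{equation*}
(\sI v)_t(x):=\int_0^t\int_{\R^d}G_{t-s}(x-y)v_s(y)\,F(\d s\,\d y).
\end{equation*}
This field is adapted. It is continuous in $L^2(\Omega)$, since translations are
continuous for the norm $(\int\|\,|\phi_s|\,\|^2\,\d s)^{1/2}$. As usual, we take
a predictable version and identify fields with their modifications.

\section{Proofs for the white and colored noise cases.}

\subsection{Proof of Theorem \ref{upper}.}

\begin{proof}
Put $\theta:=(4\lambda^2L^2C_*\Gamma(\rho))^{1/\rho}$. The predictable fields $v$
with
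\begin{equation*}
N(v)^2:=\sup_{t\ge0}e^{-\theta t}\sup_{x\in\R^d}\E|v_t(x)|^2<\infty
\end{equation*}
form a Banach space. By \eqref{isometry},
\begin{equation}\label{conv}
\E|(\sI v)_t(x)|^2\le\int_0^t\iint G_r(y)G_r(z)\,
\E|v_{t-r}(x-y)v_{t-r}(x-z)|\,\mu(\d y\,\d z)\,\d r.
\end{equation}
The expectation on the right is at most $e^{\theta(t-r)}N(v)^2$ by the
Cauchy--Schwarz inequality. So Lemma \ref{kernel}(b) gives
\begin{equation}\label{contraction}
N(\sI v)^2\le C_*N(v)^2\int_0^\infty r^{\rho-1}e^{-\theta r}\,\d r
=\frac{N(v)^2}{4\lambda^2L^2}.
\end{equation}
Thus $\Psi v:=J+\lambda\sI(\sigma(v))$ is a contraction with constant $1/2$, and
$N(\Psi0)\le\|u_0\|_\infty+|\sigma(0)|/(2L)$. Its fixed point
$u=\lim_n\Psi^n0$ solves \eqref{mild} and satisfies $N(u)\le2N(\Psi0)$, which is
the stated bound. The same contraction estimate with $t$ restricted to $[0,T]$
gives uniqueness among all random field solutions.
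\end{proof}

\subsection{Proof of Theorem \ref{lower}.}

We prove a bound that holds for all times and all noise levels.

\begin{proposition}\label{main}
Under Assumptions \ref{A1} and \ref{A2}, there is a $c_4>0$ such that for all
$t,\lambda,R>0$ and all $x\in B(0,Rt^a)$,
\begin{equation*}
\E|u_t(x)|^2\ge
\Big(\kappa_{2R+1}\,t^{-ad}\int_{B(0,Rt^a)}u_0(w)\,\d w\Big)^2
\exp\big(2c_4\lambda^{2/\rho}t-1\big).
\end{equation*}
\end{proposition}

\begin{proof}
Set $M_s(y,z):=\E[u_s(y)u_s(z)]$ and
$K_s(y,z):=\E[\sigma(u_s(y))\sigma(u_s(z))]$. By \eqref{mild} and
\eqref{isometry},
\begin{multline}\label{twopoint}
M_s(y,z)=J_s(y)J_s(z)\\
+\lambda^2\int_0^s\iint G_r(y-y')G_r(z-z')K_{s-r}(y',z')\,\mu(\d y'\,\d z')\,\d r.
\end{multline}
Assumption \ref{A2} gives $K\ge l^2|M|$. In particular,
$M_s(y,z)\ge J_s(y)J_s(z)\ge0$.

Let $h>0$, $B:=B(x,h^a)$, $s\ge h$ and $y,z\in B$. In \eqref{twopoint}, keep only
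the part of the integral where $h/2\le r\le h$ and $y',z'\in B$. There both
kernels are at least $\kappa_2h^{-ad}$ by Lemma \ref{kernel}(a). By \eqref{ball},
this region has measure $\frac h2\,\omega h^{a(2d-\gamma)}$. Therefore
\begin{equation}\label{step}
M_s(y,z)\ge c_0\lambda^2h^\rho\inf_{[s-h,\,s]\times B\times B}M,
\qquad c_0:=\tfrac12\,l^2\kappa_2^2\,\omega.
\end{equation}
Choose $h$ so that $c_0\lambda^2h^\rho=e$. Then $1/(2h)=2c_4\lambda^{2/\rho}$,
with $c_4:=\frac14(c_0/e)^{1/\rho}$.

Let $n:=\lfloor t/(2h)\rfloor$, and let $m_k$ be the infimum of $M$ over
$[t-kh,t]\times B\times B$. By \eqref{step}, $m_k\ge e\,m_{k+1}$ for $0\le k<n$.
Hence $\E|u_t(x)|^2\ge m_0\ge e^nm_n$. If $n\ge1$, then $B\subset B(x,t^a)$ and
$t-nh\ge t/2$, so
\begin{equation}\label{growth}
\E|u_t(x)|^2\ge e^n\inf\big\{J_s(y)^2:\ t/2\le s\le t,\ |y-x|\le t^a\big\}.
\end{equation}
This also holds if $n=0$, since $\E|u_t(x)|^2\ge J_t(x)^2$.

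Finally, take $s$ and $y$ as in \eqref{growth}. If $w\in B(0,Rt^a)$, then
$|y-w|\le(2R+1)t^a$. So Lemma \ref{kernel}(a) gives
\begin{equation*}
J_s(y)\ge\kappa_{2R+1}\,t^{-ad}\int_{B(0,Rt^a)}u_0(w)\,\d w.
\end{equation*}
Since $n\ge2c_4\lambda^{2/\rho}t-1$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Choose $T$ so that $\int_{B(0,T^a)}u_0>0$, and put $\tau:=\lambda^{2/\rho}t$. For
$t>T$, Proposition \ref{main} with $R=1$ gives
\begin{equation*}
\inf_{x\in B(0,t^a)}\E|u_t(x)|^2\ge c'\,t^{-2ad}e^{2c_4\tau}
=c'\lambda^{4ad/\rho}\big(\tau^{-2ad}e^{c_4\tau}\big)e^{c_4\tau}
\end{equation*}
for a constant $c'>0$. The factor in parentheses has a positive infimum over
$\tau>0$, and it tends to infinity with $\tau$. These two facts give the two forms
of the theorem.
\end{proof}

\begin{remark}
The lower bound on $\sigma$ was used only to get $K\ge l^2|M|$ on the support of
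$\mu$. For white noise, $|\sigma(v)|\ge l|v|$ is therefore enough. For either
noise, the proof also covers $\sigma(v)=lv$. In that case $K=l^2M$, and $M\ge0$
because each iterate $\Psi^n0$ has a non-negative two-point function, by
\eqref{isometry} and induction.
\end{remark}

\subsection{Proof of Theorem \ref{excitation}.}

\begin{proof}
Fix $t$ and $x$. Take $R$ so large that $B(0,Rt^a)$ contains $x$ and $u_0$ has
positive integral over it. Theorem \ref{upper} and Proposition \ref{main} give
\begin{equation*}
c''\exp(2c_4\lambda^{2/\rho}t)\le\E|u_t(x)|^2\le c_1\exp(c_2\lambda^{2/\rho}t),
\end{equation*}
where $c''>0$ depends on $t$ and $R$ but not on $\lambda$. This proves the first
limit. Integrating the lower bound over $B(0,Rt^a)$ gives a lower bound of the same
form for $\sE_t(\lambda)^2$.

For the upper bound on the energy, define $\tilde N$ like $N$, with the supremum
over $x$ replaced by an integral. Integrate \eqref{conv} in $x$ and apply the
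Cauchy--Schwarz inequality on $\R^d\times\Omega$. This gives \eqref{contraction}
for $\tilde N$. Since $\sigma(0)=0$ and $\|J_t\|_{L^2}\le\|u_0\|_{L^2}$, we get
$\tilde N(\Psi v)\le\|u_0\|_{L^2}+\frac12\tilde N(v)$. So
$\tilde N(\Psi^n0)\le2\|u_0\|_{L^2}$ for all $n$. By Fatou's lemma,
$\sE_t(\lambda)^2\le4\|u_0\|_{L^2}^2\,e^{\theta t}$. As $\theta$ is a constant
multiple of $\lambda^{2/\rho}$, the second limit follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMN} S. Asogwa, J. B. Mijena and E. Nane, Blow-up results for space-time
fractional stochastic partial differential equations, arXiv:1803.05890.

\bibitem{BM} B. Baeumer and M. M. Meerschaert, Stochastic solutions for fractional
Cauchy problems, \emph{Fract. Calc. Appl. Anal.} 4 (2001), 481--500.

\bibitem{CGS} L. Chen, Y. Guo and J. Song, Moments and asymptotics for a class of
SPDEs with space-time white noise, arXiv:2206.10069.

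\bibitem{Dalang} R. C. Dalang, Extending the martingale measure stochastic
integral with applications to spatially homogeneous s.p.d.e.'s, \emph{Electron. J.
Probab.} 4 (1999), no. 6.

\bibitem{FJ} M. Foondun and M. Joseph, Remarks on non-linear noise excitability of
some stochastic heat equations, arXiv:1402.0084.

\bibitem{FK} M. Foondun and D. Khoshnevisan, Intermittence and nonlinear parabolic
stochastic partial differential equations, \emph{Electron. J. Probab.} 14 (2009),
548--568.

\bibitem{FLN} M. Foondun, W. Liu and E. Nane, Some non-existence results for a
class of stochastic partial differential equations, arXiv:1611.07282.

\bibitem{FLO} M. Foondun, W. Liu and M. Omaba, Moment bounds for a class of
fractional stochastic heat equations, arXiv:1409.5687.

\bibitem{FMN} M. Foondun, J. B. Mijena and E. Nane, Non-linear noise excitation
for some space-time fractional stochastic equations in bounded domains,
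arXiv:1512.09298.

\bibitem{FN} M. Foondun and E. Nane, Asymptotic properties of some space-time
fractional stochastic equations, \emph{Math. Z.} 287 (2017), 493--519;
arXiv:1505.04615.

\bibitem{FTL} M. Foondun, K. Tian and W. Liu, On some properties of a class of
fractional stochastic heat equations, arXiv:1404.6791.

\bibitem{HW} Y. Hu and X. Wang, Intermittency properties for a large class of
stochastic PDEs driven by fractional space-time noises, arXiv:2109.03473.

\bibitem{KK} D. Khoshnevisan and K. Kim, Nonlinear noise excitation of
intermittent stochastic PDEs and the topology of LCA groups, \emph{Ann. Probab.}
43 (2015), 1944--1991.

\bibitem{MN1} J. B. Mijena and E. Nane, Space-time fractional stochastic partial
differential equations, \emph{Stochastic Process. Appl.} 125 (2015), 3301--3326.

\bibitem{MN2} J. B. Mijena and E. Nane, Intermittence and space-time fractional
stochastic partial differential equations, \emph{Potential Anal.} 44 (2016),
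295--312.

\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge University Press, 1999.

\bibitem{Walsh} J. B. Walsh, An introduction to stochastic partial differential
equations, in \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV},
Lecture Notes in Math. 1180, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
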